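\documentclass[a4paper]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Ab}{\operatorname{\mathsf{Ab}}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\renewcommand{\mod}{\operatorname{\mathsf{mod}}}
\newcommand{\Mod}{\operatorname{\mathsf{Mod}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spc}{\operatorname{Spc}}
\newcommand{\stmod}{\operatorname{\mathsf{stmod}}}
\newcommand{\Ver}{\mathsf{Ver}}
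\newcommand{\Db}{\mathsf D^b}
\newcommand{\Kb}{\mathsf K^b}
\newcommand{\lto}{\longrightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fS}{\mathfrak S}

\def\mcV{\mathcal V}
\def\sfA{\mathsf A}
\def\sfC{\mathsf C}
\def\sfF{\mathsf F}
\def\sfL{\mathsf L}
\def\sfN{\mathsf N}
\def\sfP{\mathsf P}
\def\sfQ{\mathsf Q}
\def\sfS{\mathsf S}
\def\sfT{\mathsf T}
\def\sfV{\mathsf V}
\def\sfZ{\mathsf Z}
\def\bbZ{\mathbb Z}
\def\one{\mathbf 1}

\title[Residue categories for group algebras]{Residue categories for group algebras \\ over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We decompose the Balmer spectrum of the stable module category of a finite group $G$ over an arbitrary commutative ring $k$ into fibres. The fibres are indexed by the prime ideals of morphisms between finitely presented $k$-modules. Each is the spectrum of the stable category of representations of $G$ in a symmetric tensor category over a field, and vector spaces do not suffice for this purpose. The result comes from a general theorem on additive monoidal categories, which constructs a residue tensor category at every prime ideal, in any characteristic, and shows that these account for the whole spectrum of the homotopy category. A second application is the classification of the thick tensor ideals of the stable category relative to a subgroup with cyclic Sylow $p$-subgroups.
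\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the points of the spectrum of $\stmod(kG)$, where $G$ is a finite group and $k$ is any commutative ring. Here $\stmod(kG)$ is the category studied by Benson, Iyengar and Krause in \cite{BIK}. Its objects are the finitely presented $kG$-modules, its triangles come from the sequences that split over $k$, and its tensor product is taken over $k$. The spectrum is that of Balmer \cite{Balmer}, and it classifies the radical thick tensor ideals.

Over a field the spectrum is the projective variety of $H^*(G,k)$, by the theorem of Benson, Carlson and Rickard \cite{BCR}. Extending that theorem to other rings was a stated motivation of \cite{BIK}. If one admits only modules that are projective over $k$, the answer can be assembled from the residue fields of $k$; see \cite{BBIKP,BIKP,Lau}. For $\stmod(kG)$ there are two obstacles:
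\begin{enumerate}
\item[--] The category is not rigid.
\item[--] The residue fields of $k$ do not see all of it, even for $k=\bbZ$; see \cite[\S7]{BIK}.
\end{enumerate}
The closest earlier result is due to Baland, Chirvasitu and Stevenson \cite{BCS}. For a quotient of length $n$ of a discrete valuation ring, they found that the spectrum consists of $n$ copies of the one over the residue field.

To treat all rings, we replace the prime ideals of $k$ by the prime ideals of \emph{morphisms} in the category $\mod(k)$ of finitely presented modules. We also replace fields by \emph{tensor categories}, meaning rigid abelian symmetric monoidal categories in which $\End(\one)$ is a field. For a tensor category $\sfT$, let $\sfT G$ be the category of objects of $\sfT$ with an action of $G$. Let $\stmod(\sfT G)$ be the quotient of $\Db(\sfT G)$ by the thick tensor ideal generated by the regular representation. If $\sfT$ consists of vector spaces, this is the classical stable module category.

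\begin{theorem}\label{th:main}
Let $k$ be a commutative ring and $G$ a finite group. For each prime ideal $\fp$ of $\mod(k)$ there is a universal monoidal functor $M\mapsto M(\fp)$ with kernel $\fp$ from $\mod(k)$ to a tensor category $\kappa(\fp)$. These functors induce a bijection
\[
\coprod_{\fp}\Spc\stmod(\kappa(\fp)G)\xra{\ \sim\ }\Spc\stmod(kG).
\]
In particular, some tensor power of a $kG$-module $M$ lies in the thick tensor ideal generated by $N$ if and only if, for every $\fp$, the object $M(\fp)$ lies in the thick tensor ideal generated by $N(\fp)$.
\end{theorem}

Tensor categories cannot be avoided. In Example~\ref{ex:verlinde} we give a local ring of dimension two for which some points are not detected by any monoidal functor from $\mod(k)$ to vector spaces.

Theorem~\ref{th:main} is deduced from a result in which no group appears. It concerns the \emph{admissible} additive symmetric monoidal categories of Definition~\ref{de:admissible}. These include $\mod(kG)$, lattices and permutation modules over any commutative ring, and vector bundles on a quasi-compact stack. They also include each rigid category over a field in which $\dim\End(A^{\otimes n})$ grows at most exponentially for every object $A$.

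\begin{theorem}\label{th:general}
Let $\sfA$ be an admissible category.
\begin{enumerate}
\item Each prime ideal $\fp$ of $\sfA$ is the kernel of a monoidal functor to a tensor category, and there is a universal such functor $\sfA\to\kappa(\fp)$.
\item If $\sfA$ is rigid, the induced map
\[
\coprod_{\fp}\Spc\Db(\kappa(\fp))\lto\Spc\Kb(\sfA)
\]
is surjective.
\item If $\sfA$ has kernels and the tensor product preserves them, then this map is bijective, whether or not $\sfA$ is rigid. The same holds with cokernels in place of kernels.
\end{enumerate}
\end{theorem}

For the finitely generated projective modules over a commutative ring, $\kappa(\fp)$ is the category of vector spaces over a residue field, and (2) is the substance of the theorem of Hopkins, Neeman and Thomason \cite{Thomason}. For permutation modules, the counterpart of (2) is the theorem of Balmer and Gallauer \cite{BG} that all points come from modular fixed points, extended to noetherian rings by Dubey and G\'omez \cite{DG}. The general problem of finding residue fields in tensor triangular geometry is discussed in \cite{BKS}.

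Part (3) also applies to the stable category $\stmod_H(kG)$ relative to a subgroup $H$, whose thick subcategories were investigated by Carlson, Peng and Wheeler \cite{CPW} and by Carlson \cite{Carlson}. The general statement is Theorem~\ref{th:relative}, and in the following case it becomes explicit. For $Q\le G$ put $W_Q=N_G(Q)/Q$. For a $kG$-module $M$ let $E_Q(M)$ be the $kW_Q$-module that is the image of $\End_k(M)^Q\to\End_k(M)_Q$. We write $\mcV_W$ for support varieties over a group $W$.

\begin{theorem}\label{th:cyclic}
Let $k$ be an algebraically closed field of characteristic $p$, and let $H\le G$ have a cyclic Sylow $p$-subgroup $C$. A module $M$ lies in the thick tensor ideal of $\stmod_H(kG)$ generated by $N$ if and only if
\[
\mcV_{W_Q}(E_Q(M))\subseteq\mcV_{W_Q}(E_Q(N))\cup\mcV_{W_Q}(k[(G/C)^Q])
\quad\text{for all }Q\le C.
\]
\end{theorem}

For general $k$, Theorem~\ref{th:main} is a reduction to tensor categories over fields. We do not list the prime ideals of $\mod(k)$ or compute the spectrum for an arbitrary tensor category, and we do not consider thick ideals that fail to be radical.

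For rigid categories in characteristic zero, Theorem~\ref{th:general}(1) is due to O'Sullivan \cite{OSullivan}; see also Kahn \cite{Kahn}, who studies the space of prime ideals. That work produces super Tannakian categories, which are not enough in positive characteristic. The question of which ideals are kernels of functors to tensor categories is taken up in \cite{BEO,CEO}. Our proof rests on a form of Cramer's rule, given in Section~\ref{se:cramer}. It is obtained by isolating one strand in a linear relation among permutations, a device familiar from trace identities and used by Etingof and Penneys \cite{EP} to prove rigidity. In Section~\ref{se:residue} we apply it to the free abelian category, whose use for monoidal questions goes back to \cite{BHP}. Surjectivity is proved in Section~\ref{se:lifting} and injectivity in Section~\ref{se:unique}. The last two sections return to finite groups.

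\section{Cramer's rule}\label{se:cramer}

In this section we fix terminology and draw two consequences from our finiteness hypothesis.

\subsection*{Ideals and lines}
A \emph{$\otimes$-category} is an essentially small additive symmetric monoidal category with biadditive tensor product. Its unit is $\one$ and its symmetry is $\tau$. A \emph{$\otimes$-functor} is an additive strong symmetric monoidal functor; this is what ``monoidal functor'' means in the introduction. We write $A\otimes f$ for $\id_A\otimes f$.

An \emph{ideal} is an additive ideal of morphisms that is closed under tensoring with objects. An ideal $\fp$ is \emph{prime} if $\id_\one\notin\fp$ and the morphisms outside $\fp$ are closed under tensor products. A $\otimes$-category is \emph{integral} if its zero ideal is prime. As for rings, an ideal that is maximal among those avoiding a multiplicative set of morphisms is prime.

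An abelian $\otimes$-category is \emph{flat} if its tensor product is exact. A tensor category is flat and integral, its unit is simple, and exact $\otimes$-functors between tensor categories are faithful; see \cite[\S1]{DM}.

A \emph{line} is a non-zero object $L$ with $\tau_{L,L}=\id$. In a tensor category this equation says that evaluation followed by coevaluation is the identity of $L\otimes L^*$. So $L\otimes L^*$ is a non-zero summand of $\one$, and $L$ is invertible and simple.

\begin{definition}\label{de:admissible}
An element of the group algebra $\End(\one)\fS_n$ of the symmetric group is \emph{monic} if the identity has coefficient $1$. An object $A$ is \emph{Schur finite} if some monic element acts as zero on some $A^{\otimes n}$. A category is Schur finite if all its objects are.

A \emph{finite exterior algebra} on $A$ is a graded Hopf algebra $\bigoplus_{i\ge0}\Lambda^i$, commutative and cocommutative in the graded sense, with $\Lambda^0=\one$, $\Lambda^1=A$ and $\Lambda^i=0$ for $i\gg0$, whose antipode is $(-1)^i$ on $\Lambda^i$.

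A $\otimes$-category is \emph{admissible} if each object either has a finite exterior algebra, or is dualisable and Schur finite.
\end{definition}

The composite $A^{\otimes n}\to\Lambda^n\to A^{\otimes n}$ is the antisymmetriser, so admissible categories are Schur finite. Admissibility passes to opposite categories and to quotients by ideals. The exterior powers over $k$ show that $\mod(kG)$ is admissible. Over a field, any linear relation among permutations can be made monic, so $A$ is Schur finite as soon as $\dim\End(A^{\otimes n})<n!$ for some $n$.

\subsection*{Two identities}
For a matrix $f$, the morphism $u$ in the next lemma is essentially the array of minors of the largest size for which they do not all vanish.

\begin{lemma}\label{le:cramer}
Let $f\colon A\to B$ be a morphism in a non-zero Schur finite $\otimes$-category. There are a non-zero morphism $u\colon U\to V$ and a morphism $h\colon U\otimes B\to V\otimes A$ such that
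\[
u\otimes f=(V\otimes f)\,h\,(U\otimes f).
\]
\end{lemma}

\begin{proof}
Let $n$ be minimal such that $cf^{\otimes n}=0$ for some monic $c$. Then $n\ge1$, as $\id_\one\ne0$. Write $c=c_0+c_1$, where $c_0$ is supported on $\fS_{n-1}$ and $c_1$ on its complement. Set $U=A^{\otimes(n-1)}$, $V=B^{\otimes(n-1)}$ and $u=c_0f^{\otimes(n-1)}$. Then $u\ne0$ by minimality, and $u\otimes f=-c_1f^{\otimes n}$.

A permutation $\sigma\notin\fS_{n-1}$ has the form $\rho\cdot(n-1,n)\cdot\rho'$ with $\rho,\rho'\in\fS_{n-1}$. Since $\tau_{B,B}(f\otimes f)=(B\otimes f)\tau_{A,B}(A\otimes f)$, we have
\[
\sigma f^{\otimes n}=(V\otimes f)\,h_\sigma\,(U\otimes f),
\qquad h_\sigma=(\rho\otimes A)(f^{\otimes(n-2)}\otimes\tau_{A,B})(\rho'\otimes B).
\]
So $h$ can be taken to be a linear combination of the $h_\sigma$.
\end{proof}

\begin{lemma}\label{le:dual}
Let $A$ be an object of a non-zero admissible category. There are a line $L$, an object $A'$, and morphisms $\eta\colon L\to A\otimes A'$ and $\eps\colon A'\otimes A\to L$ such that
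\begin{equation}\label{eq:zigzag}
(A\otimes\eps)(\eta\otimes A)=\tau_{L,A}.
\end{equation}
\end{lemma}

\begin{proof}
If $A$ is dualisable, take $L=\one$. Otherwise let $\Lambda$ be a finite exterior algebra on $A$, with product $\mu$ and coproduct $\Delta$, and let $L=\Lambda^r$ be its last non-zero component.

Commutative and cocommutative Hopf algebras form an additive category with direct sum $\otimes$, so $\mathrm{GL}_2(\bbZ)$ acts on $\Lambda\otimes\Lambda$. The two elementary matrices act as $(1\otimes\mu)(\Delta\otimes1)$ and $(\mu\otimes1)(1\otimes\Delta)$. For degree reasons they fix the top component $L\otimes L$, and hence so does $\mathrm{SL}_2(\bbZ)$. Thus the transposition matrix and $\operatorname{diag}(-1,1)$ agree on $L\otimes L$. The first acts as $(-1)^r\tau_{L,L}$ and the second as $(-1)^r$. So $L$ is a line.

The composite $L\otimes A\to\Lambda^{r+1}\to A\otimes L$ is zero. As $\Delta$ is multiplicative, it also equals $(-1)^r\tau_{L,A}+(A\otimes\mu)(\Delta_{1,r-1}\otimes A)$. Take $A'=\Lambda^{r-1}$, $\eta=\Delta_{1,r-1}$ and $\eps=(-1)^{r-1}\mu$.
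\end{proof}

We call $(L,A',\eta,\eps)$ a \emph{twisted dual} of $A$. In an integral category, \eqref{eq:zigzag} shows that
\begin{equation}\label{eq:mates}
(f\otimes A')\eta\ne0\quad\text{and}\quad\eps(A'\otimes g)\ne0
\end{equation}
for all non-zero $f\colon A\to B$ and $g\colon B\to A$. If $L$ is invertible, \eqref{eq:zigzag} gives one of the two triangle identities for $A$ and $A'\otimes L^{-1}$. The other composite is then an idempotent, and its image, when it exists, is a dual of $A$.

\section{Residue categories}\label{se:residue}

In this section we prove Theorem~\ref{th:general}(1). Until the last subsection, $\sfA$ is an integral Schur finite $\otimes$-category.

\subsection*{The free abelian category}
We use the following result of Freyd \cite{Freyd} and Adelman \cite{Adelman}. There is a full embedding of $\sfA$ into an abelian category $\Ab(\sfA)$ such that, for each abelian category $\sfN$, restriction is an equivalence from exact functors $\Ab(\sfA)\to\sfN$ to additive functors $\sfA\to\sfN$. Each object of $\Ab(\sfA)$ has the form
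\[
H(f,g)=\Img(\Ker g\to\Coker f)
\]
for some morphisms $A\xra{f}B\xra{g}C$ in $\sfA$.

An \emph{$\sfA$-module category} is an abelian category $\sfN$ with an additive action of $\sfA$ by exact functors. An example is $\Ab(\sfA)$. We say that a morphism $u$ of $\sfA$ \emph{kills} $N\in\sfN$ if $u\otimes N=0$. An object is \emph{torsion} if a non-zero morphism kills it, and $\sfN$ is \emph{torsion-free} if its only torsion object is zero. For each $N$, the functor $A\mapsto A\otimes N$ extends to an exact functor $X\mapsto X\otimes N$ on $\Ab(\sfA)$, which commutes with the action and is natural in $N$.

Given $f\colon A\to B$ in $\sfA$, choose $u$ and $h$ as in Lemma~\ref{le:cramer}. The morphisms $u\otimes A-h(U\otimes f)$ and $u\otimes B-(V\otimes f)h$ induce morphisms
\[
\alpha_f\colon U\otimes A\lto V\otimes\Ker f
\quad\text{and}\quad
\beta_f\colon U\otimes\Coker f\lto V\otimes B
\]
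in $\Ab(\sfA)$. The first restricts to $u\otimes\Ker f$, and the second projects to $u\otimes\Coker f$.

\begin{lemma}\label{le:flat}
If $\sfN$ is torsion-free, then $X\otimes-\colon\sfN\to\sfN$ is exact for each $X\in\Ab(\sfA)$.
\end{lemma}

\begin{proof}
Let $N\to N''$ be an epimorphism. The morphism $u\otimes(\Ker f)\otimes N''$ factors through $\alpha_f\otimes N''$, whose source is a quotient of $U\otimes A\otimes N$. By naturality, its image lies in that of $V\otimes(\Ker f)\otimes N$. So $u$ kills the cokernel of $(\Ker f)\otimes N\to(\Ker f)\otimes N''$, and this cokernel vanishes. The snake lemma now gives the assertion for $\Ker f$ and $\Coker f$. The general case follows from the exact sequence
\[
0\lto H(f,g)\lto\Coker f\lto\Coker gf\lto\Coker g\lto0,
\]
because the kernel of an epimorphism of exact functors is exact.
\end{proof}

\begin{lemma}\label{le:numerator}
Let $\phi$ be a morphism in $\Ab(\sfA)$ whose image is not torsion. Then some non-zero morphism of $\sfA$ factors through $A\otimes\phi$, for some $A\in\sfA$.
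\end{lemma}

\begin{proof}
Write $\phi\colon H(f,g)\to H(f',g')$, and let $\psi\colon\Ker g\to\Coker f'$ be the induced morphism. It has the same image as $\phi$. Let $u\colon U\to V$ and $u'\colon U'\to V'$ be the morphisms chosen for $g$ and $f'$. Suppressing symmetries, put
\[
w=(V\otimes\beta_{f'})(U'\otimes V\otimes\psi)(U'\otimes\alpha_g).
\]
The source and target of $w$ lie in $\sfA$, so $w$ is a morphism of $\sfA$. Restricting it to $U'\otimes U\otimes\Ker g$ and projecting to $V'\otimes V\otimes\Coker f'$ gives $u'\otimes u\otimes\psi$. This is non-zero, since $u'\otimes u\ne0$.
\end{proof}

\subsection*{The abelian hull}
If $u$ kills $X'$ and $v$ kills $X''$, then $u\otimes v$ kills every extension of one by the other. The torsion objects of $\Ab(\sfA)$ therefore form a Serre subcategory, stable under the action. Let $\sfC(\sfA)$ be the quotient.

\begin{proposition}\label{pr:hull}
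The category $\sfC=\sfC(\sfA)$ has the following properties.
\begin{enumerate}
\item It is an integral flat abelian $\otimes$-category, and $\sfA\to\sfC$ is a faithful $\otimes$-functor.
\item The action of $\sfA$ on a torsion-free module category $\sfN$ extends to an action of $\sfC$ that is exact in both variables. If $X\otimes N=0$, then $X=0$ or $N=0$.
\item A faithful $\otimes$-functor from $\sfA$ to an integral flat abelian $\otimes$-category extends to an exact $\otimes$-functor on $\sfC$. The extension is faithful and unique up to isomorphism.
\item Let $T\colon\sfN\to\sfN'$ be an additive functor between torsion-free module categories that commutes with the action of $\sfA$. Then $T(X\otimes N)\cong X\otimes T(N)$, naturally in $X\in\sfC$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\sfN$ is torsion-free, torsion objects act on it as zero. So Lemma~\ref{le:flat} yields a functor $\sfC\times\sfN\to\sfN$, exact in both variables. The category $\sfC$ is itself torsion-free, for if $v$ kills the image of $u\otimes X$, then $v\otimes u$ kills $X$. Taking $\sfN=\sfC$ defines a tensor product that extends the one on $\sfA$.

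Consider functors on $\sfC^n$ that are exact in each variable. Restriction of such functors to $\sfA^n$ is fully faithful, as one sees by applying the universal properties of $\Ab(\sfA)$ and of the Serre quotient to one variable at a time. Hence the associativity, unit and symmetry constraints extend uniquely from $\sfA$ to $\sfC$ and remain coherent. The same applies to the constraints of the action on $\sfN$.

The unit is not torsion, so $\sfA\to\sfC$ is faithful. If $X\ne0$ in $\sfC$, Lemma~\ref{le:numerator} applied to $\id_X$ gives a non-zero $w$ in $\sfA$ that factors through some $A\otimes X$. If $X\otimes N=0$, then $w$ kills $N$, so $N=0$. Applying this to images of morphisms shows that $\sfC$ is integral. This proves (1) and (2). In (3) the target is a torsion-free module category, and the extension is $X\mapsto X\otimes\one$.

For (4), let $E$ be a short exact sequence $0\to X'\to X\xra{f}X''\to0$ in $\sfC$, viewed as a complex. The objects of $\sfC$ are subquotients of those of $\sfA$, so $\sfC$ is Schur finite. Apply Lemma~\ref{le:cramer} to $f$. As $U\otimes f$ is an epimorphism, $u\otimes X''=(V\otimes f)h$. Moreover $u\otimes X-h(U\otimes f)$ factors through $V\otimes X'$. These two morphisms form a null-homotopy of $u\otimes E$. By Lemma~\ref{le:numerator}, there is then a non-zero $w$ in $\sfA$ such that $w\otimes E$ is null-homotopic. So $w$ kills the homology of $T(E\otimes N)$, which must vanish. Thus $X\mapsto T(X\otimes N)$ is exact. It agrees with $X\mapsto X\otimes T(N)$ on $\sfA$, and therefore on $\sfC$.
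\end{proof}

\subsection*{Inverting lines}
In a symmetric monoidal category, any set of objects with trivial symmetry can be made invertible in a universal way. The resulting category is the filtered colimit of copies of the original one along the functors $L\otimes-$, where $L$ runs through the finite products of the given objects; see \cite[\S4]{Voevodsky} and \cite[\S2]{Robalo}.

\begin{definition}
Let $\fp$ be a prime ideal of an admissible category $\sfA$. The \emph{residue category} $\kappa(\fp)$ is obtained from $\sfC(\sfA/\fp)$ by inverting the lines of $\sfA/\fp$.
\end{definition}

\begin{theorem}\label{th:residue}
The category $\kappa(\fp)$ is a tensor category, and $\sfA\to\kappa(\fp)$ has kernel $\fp$. Each $\otimes$-functor with kernel $\fp$ from $\sfA$ to a tensor category $\sfT$ factors through an exact $\otimes$-functor $\kappa(\fp)\to\sfT$, unique up to isomorphism.
\end{theorem}

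\begin{proof}
The transition functors in the colimit are exact and faithful. So $\kappa(\fp)$ is an integral flat abelian $\otimes$-category, and $\sfA/\fp\to\kappa(\fp)$ is faithful. The objects of $\sfA$ become dualisable, by Lemma~\ref{le:dual} for $\sfA/\fp$. In a flat abelian $\otimes$-category, kernels and cokernels of morphisms between dualisable objects are dualisable, with $(\Coker f)^*=\Ker f^*$. Every object of $\kappa(\fp)$ has the form $H(f,g)\otimes L^{-1}$, so $\kappa(\fp)$ is rigid. A non-zero endomorphism of $\one$ kills its own kernel and cokernel, so it is invertible by integrality. The universal property follows from Proposition~\ref{pr:hull}(3), because lines in $\sfT$ are invertible.
\end{proof}

\section{Lifting prime ideals}\label{se:lifting}

In this section we prove surjectivity in parts (2) and (3) of Theorem~\ref{th:general}. Throughout, $\sfA$ is admissible.

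A \emph{thick prime} is a point of a Balmer spectrum. It \emph{lifts} along an exact $\otimes$-functor if it is the preimage of a thick prime. For this it is enough to be the preimage of a thick tensor ideal, by \cite[Lemma~2.2]{Balmer}. We also use Miyachi's theorem \cite[Theorem~3.2]{Miyachi}: if $\sfS$ is a Serre subcategory of an abelian category $\sfN$, then $\Db(\sfN/\sfS)$ is the Verdier quotient of $\Db(\sfN)$ by the complexes with homology in $\sfS$.

\subsection*{From the abelian hull to a residue category}

\begin{lemma}\label{le:divisible}
Let $L$ be a line in a flat abelian $\otimes$-category, and let $X$ be a subquotient of $L\otimes A$. Then $X^{\otimes4}\cong L\otimes Z$ for some $Z$.
\end{lemma}

\begin{proof}
Suppose first that $X$ is the kernel of $f\colon L\otimes A\to B$. Then $X\otimes X$ is the common kernel of $f\otimes L\otimes A$ and $L\otimes A\otimes f$. Identify their source with $L\otimes(L\otimes A\otimes A)$. Since $\tau_{L,L}=\id$, it does not matter which copy of $L$ is placed first. So both morphisms have the form $L\otimes f_i$, and $X\otimes X\cong L\otimes(\Ker f_1\cap\Ker f_2)$. The dual argument applies when $X$ is a quotient of $L\otimes A$. For a subquotient, use the two cases in succession.
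\end{proof}

\begin{proposition}\label{pr:boundary}
Let $\fq$ be a prime ideal of $\sfA$, set $\sfC=\sfC(\sfA/\fq)$, and let $\sfQ$ be a thick prime of $\Db(\sfC)$. There is a prime ideal $\fp\supseteq\fq$ such that $\sfC(\sfA/\fp)$ is a Serre quotient of $\sfC$, compatibly with the functors from $\sfA$, and $\sfQ$ lifts to $\Db(\kappa(\fp))$.
\end{proposition}

\begin{proof}
Let $\sfS$ consist of the $X\in\sfC$ such that all subquotients of all $X\otimes Z$ lie in $\sfQ$. This is a Serre subcategory closed under tensoring with any object. So $\bar\sfC=\sfC/\sfS$ is a flat abelian $\otimes$-category, and $\sfQ$ descends to a thick prime $\bar\sfQ$ of $\Db(\bar\sfC)$. For each non-zero $X\in\bar\sfC$, some subquotient of some $X\otimes Z$ lies outside $\bar\sfQ$. As $\bar\sfQ$ is prime, it follows that $\bar\sfC$ is integral. By Lemma~\ref{le:divisible}, it also follows that $\bar\sfQ$ contains no line of $\bar\sfC$.

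Let $\fp$ be the kernel of $\sfA\to\bar\sfC$. Proposition~\ref{pr:hull}(3) gives a faithful exact $\otimes$-functor $\sfC(\sfA/\fp)\to\bar\sfC$. Its composite with $\Ab(\sfA/\fq)\to\sfC(\sfA/\fp)$ is the quotient functor. By faithfulness, $\Ab(\sfA/\fq)\to\sfC(\sfA/\fp)$ factors through $\bar\sfC$. The resulting functor is a quasi-inverse, because exact functors on either category are determined by their restrictions to $\sfA$.

Finally, $\Db(\kappa(\fp))$ is a filtered colimit of copies of $\Db(\bar\sfC)$ along functors $L\otimes-$ with $L\notin\bar\sfQ$. Hence the objects $Y\otimes L^{-1}$ with $Y\in\bar\sfQ$ form a thick prime with preimage $\bar\sfQ$.
\end{proof}

\begin{lemma}\label{le:criterion}
Let $\sfP$ be a thick prime of $\Kb(\sfA)$. Suppose there are a prime ideal $\fq$ of $\sfA$, a torsion-free $\sfA/\fq$-module category $\sfN$, and a thick subcategory $\sfZ\subseteq\Db(\sfN)$ such that
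\[
\sfP=\{X\in\Kb(\sfA)\mid X\otimes\Db(\sfN)\subseteq\sfZ\}.
\]
Then $\sfP$ lifts to $\Db(\sfC(\sfA/\fq))$, and hence to some $\Db(\kappa(\fp))$.
\end{lemma}

\begin{proof}
By Proposition~\ref{pr:hull}(2), the category $\Db(\sfC(\sfA/\fq))$ acts on $\Db(\sfN)$. The objects $Y$ with $Y\otimes\Db(\sfN)\subseteq\sfZ$ form a thick tensor ideal with preimage $\sfP$. So $\sfP$ lifts, and Proposition~\ref{pr:boundary} applies.
\end{proof}

It remains to construct $\fq$, $\sfN$ and $\sfZ$ for a given thick prime $\sfP$.

\subsection*{Categories with kernels}
The assertion of Theorem~\ref{th:general}(3) is unchanged on passing to opposite categories. So assume that $\sfA$ has kernels, preserved by the tensor product.

Let $\sfF$ be the abelian category of finitely presented contravariant functors from $\sfA$ to abelian groups. Its projective objects are those of $\sfA$. Each object has a resolution $0\to A_2\to A_1\to A_0$, where $A_2$ is the kernel in $\sfA$ of $A_1\to A_0$. Thus $\Kb(\sfA)=\Db(\sfF)$. The right exact extension of $A\otimes-$ to $\sfF$ preserves these resolutions, so it is exact, and $\sfF$ is an $\sfA$-module category.

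Let $\sfS$ be the Serre subcategory of those $N\in\sfF$ for which all subquotients of all $A\otimes N$, with $A\in\sfA$, lie in $\sfP$. Set $\bar\sfF=\sfF/\sfS$. Then $\Db(\bar\sfF)$ is the quotient of $\Kb(\sfA)$ by a thick tensor ideal contained in $\sfP$, and $\sfP$ descends to a thick prime $\bar\sfP$. Put
\[
\fq=\{u\mid u\text{ kills a non-zero object of }\bar\sfF\}.
\]
For a finite set $J\subseteq\fq$, let $\bar\sfF_J$ consist of the objects killed by all members of $J$. It is closed under finite sums, subquotients and the action of $\sfA$.

\begin{lemma}\label{le:test}
Each $\bar\sfF_J$ contains an object outside $\bar\sfP$, and $\fq$ is a prime ideal.
\end{lemma}

\begin{proof}
If $J$ has at most one element, the first claim follows from the definition of $\sfS$. Suppose $N\in\bar\sfF_J$ and $N'\in\bar\sfF_{J'}$ lie outside $\bar\sfP$. Then so does their tensor product in $\Db(\bar\sfF)$, and hence so does one of its homology objects. That object lies in $\bar\sfF_{J\cup J'}$. This proves the first claim, and it follows that $\fq$ is an ideal. Clearly $\id_\one\notin\fq$. If $u\otimes v$ kills $N$, then $u$ kills the image of $v\otimes N$; so $\fq$ is prime.
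\end{proof}

Let $\sfN$ be the category of \emph{germs} of families $(N_J)$ with $N_J\in\bar\sfF_J$, that is,
\[
\sfN=\colim_{J_0}\prod_{J\supseteq J_0}\bar\sfF_J.
\]
It is abelian, and $\fq$ acts on it as zero. By the definition of $\fq$, it is a torsion-free $\sfA/\fq$-module category. A bounded complex over $\sfN$ determines a germ of complexes $(Y_J)$. Let $\sfZ$ consist of those with $Y_J\in\bar\sfP$ for all large $J$.

If $X\in\sfP$, then $X\otimes\Db(\sfN)\subseteq\sfZ$. If $X\notin\sfP$, choose $N_J\in\bar\sfF_J$ outside $\bar\sfP$ for each $J$; then $X\otimes(N_J)\notin\sfZ$. So Lemma~\ref{le:criterion} applies, and the map in Theorem~\ref{th:general}(3) is surjective.

\subsection*{Rigid categories}

\begin{proof}[Proof of Theorem~\ref{th:general}(2)]
Consider the ideals $\mathfrak a$ of $\sfA$ such that $\sfP$ lifts to $\Kb(\sfA/\mathfrak a)$. Failure to lift means that an object outside $\sfP$ falls into the thick tensor ideal generated by the image of $\sfP$, and this is witnessed by finitely many equations. So Zorn's lemma provides a maximal such ideal. Replacing $\sfA$ by the quotient and $\sfP$ by a lift, we may assume that $\sfP$ does not lift modulo any non-zero ideal.

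Let $\Mod\sfA$ be the category of all contravariant additive functors from $\sfA$ to abelian groups. It is an $\sfA$-module category, with $A\otimes N=N(A^*\otimes-)$. Let $\sfL$ be the localising subcategory of its derived category generated by $\sfP$. It is stable under the action of $\Kb(\sfA)$, and it contains $X\otimes Y$ for all $X\in\sfP$ and all $Y$. The objects of $\Kb(\sfA)$ are compact, so $\sfL\cap\Kb(\sfA)=\sfP$ by \cite[Lemma~2.2]{Neeman}.

The Yoneda embedding extends to an exact functor $\Ab(\sfA)\to\Mod\sfA$. Let $\sfZ$ consist of the $Y\in\Db(\Ab(\sfA))$ such that $X\otimes Y$ maps into $\sfL$ for some $X\notin\sfP$. This is a thick subcategory that contains $\sfP\otimes\Db(\Ab(\sfA))$ and no object of $\Kb(\sfA)$ outside $\sfP$.

Suppose $u\ne0$ kills $N\in\Ab(\sfA)$, and let $\mathfrak a$ be the ideal generated by $u$. Then $-\otimes N$ is an exact functor on $\Kb(\sfA/\mathfrak a)$, and it carries the thick tensor ideal generated by $\sfP$ into $\sfL$. That ideal contains an object $X\notin\sfP$, so $N\in\sfZ$.

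Next suppose $u\otimes v=0$ with $u,v\ne0$. By duality we may assume that $v$ has target $\one$. Then $u$ kills $\Img v$ and $v$ kills $\Coker v$, so $\one\in\sfZ$, which is false. Therefore $\sfA$ is integral. As $\sfZ$ contains the torsion objects, it descends to $\Db(\sfC(\sfA))$. Now apply Lemma~\ref{le:criterion} with $\fq=0$ and $\sfN=\sfC(\sfA)$.
\end{proof}

\section{Uniqueness of the lift}\label{se:unique}

In this section we finish the proof of Theorem~\ref{th:general}(3). We again assume that $\sfA$ is admissible and has kernels preserved by the tensor product. Complexes are indexed homologically. Both steps of the argument use that objects of $\sfF$ have resolutions of length two.

\subsection*{Separating the fibres}
The use of idempotents of symmetric groups to measure the size of an object is modelled on the construction of J.~H.~Smith in \cite{HS}, and on Deligne's use of Schur functors \cite{Deligne}. We put $\bbZ_{(0)}=\mathbb Q$.

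\begin{lemma}\label{le:idempotent}
Let $X$ be a bounded complex over a tensor category of characteristic $p\ge0$, such that the sum $A$ of its terms is Schur finite. For some $n$, a non-zero idempotent of $\bbZ_{(p)}\fS_n$ acts as zero on $X^{\otimes n}$.
\end{lemma}

\begin{proof}
Let $K=\End(\one)$, and suppose $A$ satisfies a monic relation of degree $d$. We use Latyshev's count from the theory of polynomial identities. A permutation with a decreasing subsequence of length $d$ acts on $A^{\otimes n}$ as a combination of lexicographically smaller ones. The other permutations are unions of fewer than $d$ increasing subsequences, so there are at most $d^{2n}$ of them. On $X^{\otimes n}$ the action differs by signs that depend on the parities of the $n$ factors. Hence the image of $K\fS_n$ in $\End(X^{\otimes n})$ has dimension at most $2^nd^{2n}$.

Put $\ell=\max(p,2)$. The partition $(\ell-1)\cdot(m,m-1,\dots,1)$ is an $\ell$-core of size $n=(\ell-1)m(m+1)/2$. So its central idempotent $e$ lies in $\bbZ_{(p)}\fS_n$, and $eK\fS_n$ is a full matrix algebra. All hook lengths are less than $\ell m$, so the matrices have size at least $n!/(\ell m)^n$. For large $m$ this exceeds $2^nd^{2n}$, and the simple algebra $eK\fS_n$ must act as zero.
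\end{proof}

\begin{proposition}\label{pr:disjoint}
If a thick prime $\sfP$ of $\Kb(\sfA)$ lifts to both $\Db(\kappa(\fp_1))$ and $\Db(\kappa(\fp_2))$, then $\fp_1=\fp_2$.
\end{proposition}

\begin{proof}
Let $F_i\colon\Kb(\sfA)\to\Db(\kappa(\fp_i))$ be the two functors and $\sfQ_i$ the lifts. Suppose some morphism lies in $\fp_2$ but not in $\fp_1$. Using a twisted dual of its target in $\sfA/\fp_1$ and \eqref{eq:mates}, we obtain $u\colon U\to L$ such that $F_1L$ is invertible, $F_1u$ is an epimorphism, and $F_2u=0$.

Let $C$ be the cone of $u$, and set $X=L^{\otimes3}$ and $N=H_0(C^{\otimes3})\in\sfF$. Consider the composite
\[
g\colon X\lto C^{\otimes3}\lto N
\]
in $\Kb(\sfA)$. The object $N$ is represented by a complex in degrees $0,1,2$ that agrees with $C^{\otimes3}$ in degrees $0$ and $1$. So $F_2g$ is a split monomorphism. On the other hand, $F_1C^{\otimes3}$ has homology only in degree $3$, so $F_1g=0$. The cone $D$ of $g$ therefore satisfies
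\begin{equation}\label{eq:splittings}
F_2N\cong F_2(D\oplus X)\quad\text{and}\quad F_1D\cong F_1(N\oplus X[1]).
\end{equation}

An integer is invertible in $\kappa(\fp_i)$ exactly when its cone on $\one$ lies in $\sfP$. So the two residue categories have the same characteristic $p$, and $\Kb(\sfA)/\sfP$ is $\bbZ_{(p)}$-linear. Say that an idempotent $e\in\bbZ_{(p)}\fS_n$ \emph{annihilates} $Z$ if it acts as zero on $Z^{\otimes n}$ in $\Kb(\sfA)/\sfP$. This means that $1-e$ is invertible there. Hence it can be tested after either of the conservative functors to $\Db(\kappa(\fp_i))/\sfQ_i$.

By \eqref{eq:splittings}, if $e$ annihilates $N\oplus Z$, then it annihilates $D\oplus X\oplus Z$, and hence $N\oplus X\oplus Z$. Lemma~\ref{le:idempotent} provides a non-zero $e\in\bbZ_{(p)}\fS_n$ annihilating $N$. By induction it annihilates $X^{\oplus n}$. But $(X^{\oplus n})^{\otimes n}$ has $\bbZ_{(p)}\fS_n\otimes X^{\otimes n}$ as an equivariant summand, and there the image of $e$ is a non-empty sum of copies of $X^{\otimes n}$. This is a contradiction, since $X\notin\sfP$.
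\end{proof}

\subsection*{Injectivity on a fibre}

\begin{proposition}\label{pr:injective}
A thick prime $\sfP$ of $\Kb(\sfA)$ has at most one lift to each $\Db(\kappa(\fp))$.
\end{proposition}

\begin{proof}
Let $\sfS$, $\bar\sfF$, $\fq$, $\sfN$ and $\sfZ$ be as constructed for categories with kernels in Section~\ref{se:lifting}, and set $\sfC=\sfC(\sfA/\fq)$. By Proposition~\ref{pr:disjoint}, we need only consider the prime $\fp$ found there. So $\sfT=\kappa(\fp)$ is obtained from a Serre quotient $\bar\sfC$ of $\sfC$ by inverting lines that come from $\sfA$. We use the same letter for a complex over $\sfC$ and its image over $\sfT$.

Let $\sfQ$ be any lift of $\sfP$ to $\Db(\sfT)$. We show that a bounded complex $Y$ over $\sfC$ satisfies
\begin{equation}\label{eq:unique}
Y\in\sfQ\iff Y\otimes\Db(\sfN)\subseteq\sfZ.
\end{equation}
This determines $\sfQ$, since each object of $\Db(\sfT)$ has the form $Y\otimes L^{-1}$.

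\emph{Step 1: a filtration.}
If $X\in\Kb(\sfA)$ has homology in $\sfS$, then $X\otimes N$ is acyclic for each $N\in\sfN$. So $X$ is acyclic over $\sfC$, by Proposition~\ref{pr:hull}(2). We thus have functors
\[
F'\colon\Db(\bar\sfF)\lto\Db(\sfC)\quad\text{and}\quad F\colon\Db(\bar\sfF)\lto\Db(\sfT).
\]
The additive functors $T_i=H_iF'\colon\bar\sfF\to\sfC$ commute with the action of $\sfA$, and they vanish unless $0\le i\le2$.

For a bounded complex $Z$ over $\sfF$, compute $F'Z$ from a Cartan--Eilenberg resolution and truncate in the direction of the resolution. This gives a filtration of $F'Z$ in $\Db(\sfC)$, natural in $Z$, with factors $T_i(Z)[i]$, where $T_i$ is applied termwise. The factor with smallest $i$ is the quotient. The construction inverts chain maps that become isomorphisms over $\bar\sfF$, so it descends to bounded complexes over $\bar\sfF$.

Fix $N=(N_J)\in\sfN$. Germs of families of objects of $\sfC$ form a torsion-free $\sfA/\fq$-module category. So Proposition~\ref{pr:hull}(4) gives natural isomorphisms of germs $T_i(Y\otimes N)\cong Y\otimes T_i(N)$. Consequently, the germ of objects of $\Db(\sfT)$
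\[
\Theta(Y)=F(Y\otimes N)
\]
has a natural filtration with factors $Y\otimes M_i[i]$, where $M_i=H_iF(N)$ and $0\le i\le2$. In view of these factors, $\Theta$ and its filtration descend to bounded complexes over $\bar\sfC$. Assertions about germs below are meant to hold for all large $J$.

If $Y\in\sfQ$, the filtration shows that $\Theta(Y)\in\sfQ$, that is, $Y\otimes N\in\sfZ$. As $N$ is arbitrary, this is one implication of \eqref{eq:unique}.

\emph{Step 2: the two ends of the filtration.}
Now assume $Y\otimes\Db(\sfN)\subseteq\sfZ$. Over $\bar\sfC$ there are a complex $Y'$, a line $L$ from $\sfA$, and chain maps
\[
L\xra{\ c\ }Y\otimes Y'\xra{\ e\ }L
\]
that become the coevaluation and evaluation of $Y$ over $\sfT$, tensored with $L$. So $Y\otimes c$ is a split monomorphism and $Y\otimes e$ is a split epimorphism over $\sfT$.

We work in $\Db(\sfT)/\sfQ$, where $\Theta(Y\otimes Y')=0$ by assumption. Suppose $M_i=0$ for $i<b$. The filtration provides morphisms
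\[
L\otimes M_2[2]\xra{\ \iota\ }\Theta(L)\xra{\ \pi\ }L\otimes M_b[b].
\]
By naturality, $(c\otimes M_b[b])\pi$ and $\iota(e\otimes M_2[2])$ factor through $\Theta(Y\otimes Y')$. Hence
\begin{equation}\label{eq:ends}
Y\otimes\pi=0\quad\text{and}\quad Y\otimes\iota=0.
\end{equation}

\emph{Step 3: the choice of $N$.}
Suppose first that $H_0F$ vanishes on some $\bar\sfF_J$. Choose all $N_J$ outside $\bar\sfP$, and take $b=1$. Then $\iota$ and $\pi$ are consecutive morphisms of a triangle, so \eqref{eq:ends} gives $Y\otimes\Theta(L)=0$. As $\Theta(L)=L\otimes F(N)$ lies outside $\sfQ$, we get $Y\in\sfQ$.

Otherwise each $\bar\sfF_J$ contains an object $B$ with $H_0F(B)\ne0$. Choose an epimorphism $A\to B$ with $A\in\sfA$, and a twisted dual $(L',A',\eta,\eps)$ of $A$ modulo $\fp$. Let $N_J\in\bar\sfF_J$ be the image of
\[
L'\xra{\ \eta\ }A\otimes A'\lto B\otimes A'.
\]
The functor $H_0F$ is right exact, so $FL'\to H_0F(N_J)$ is an epimorphism. It is non-zero by \eqref{eq:mates}, and so it is an isomorphism because $FL'$ is simple. It factors through $F(N_J)$. Thus, with $b=0$, the morphism $\pi$ is a split epimorphism onto an invertible object. Again \eqref{eq:ends} gives $Y\in\sfQ$.
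\end{proof}

This completes the proof of Theorem~\ref{th:general}.

\section{Stable module categories}\label{se:stable}

Let $k$ be a commutative ring, $G$ a finite group, and $H$ a subgroup. The category $\mod(kG)$ is admissible and has cokernels preserved by $\otimes_k$, so Theorem~\ref{th:general}(3) applies to it.

\subsection*{Relative stable categories}
The sequences that split over $kH$ make $\mod(kG)$ a Frobenius category. Its stable category $\stmod_H(kG)$ is the quotient of $\Kb(\mod kG)$ by the thick tensor ideal generated by $k[G/H]$ and by the complexes that are contractible over $kH$; see \cite{KV}, and \cite[Proposition~8.2]{BIK} for $H=1$. The spectrum of such a quotient is the set of thick primes containing the ideal \cite[Proposition~3.11]{Balmer}.

\begin{theorem}\label{th:relative}
The points of $\Spc\stmod_H(kG)$ correspond bijectively to the pairs $(\fp,\sfQ)$, where $\fp$ is a prime ideal of $\mod(kG)$ with $k[G/H](\fp)\ne0$, and $\sfQ$ is a thick prime of $\Db(\kappa(\fp))$ containing $k[G/H](\fp)$.
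\end{theorem}

\begin{proof}
We must show that the thick prime given by a pair $(\fp,\sfQ)$ contains all $kH$-contractible complexes exactly when $k[G/H](\fp)\ne0$. If $X$ is contractible over $kH$, then $k[G/H]\otimes X$ is contractible over $kG$. So $X(\fp)$ is acyclic when $k[G/H](\fp)\ne0$. Conversely, the Koszul complex of the augmentation $k[G/H]\to k$ is contractible over $kH$, because the trivial coset is fixed by $H$. If $k[G/H](\fp)=0$, the image of this complex has $\one$ as a summand, and so it is not in $\sfQ$.
\end{proof}

\subsection*{The trivial subgroup}
For a prime ideal $\fp$ of $\mod(k)$, let $\tilde\fp$ be the kernel of the induced functor $\mod(kG)\to\kappa(\fp)G$.

\begin{lemma}\label{le:descent}
The assignment $\fp\mapsto\tilde\fp$ is a bijection onto the prime ideals of $\mod(kG)$ at which $kG$ is non-zero. The canonical functor $\kappa(\tilde\fp)\to\kappa(\fp)G$ is an equivalence.
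\end{lemma}

\begin{proof}
Clearly $kG$ is non-zero at $\tilde\fp$, and $\fp$ is recovered from the modules with trivial action. Conversely, let $F\colon\mod(kG)\to\sfT$ be a $\otimes$-functor to a tensor category with $F(kG)\ne0$. Let $F_0$ be its restriction to modules with trivial action, and $\fp$ the kernel of $F_0$.

Let $R$ be the image under $F$ of the algebra $k^G$ of functions on $G$. It is non-zero, $G$ acts on it by right translation, and $R\otimes R\cong\prod_GR$. For $X\in\sfT G$ put $\Phi(X)=(R\otimes X)^G$. Then $R\otimes\Phi(X)\to R\otimes X$ is an isomorphism. As $R\otimes-$ is exact and faithful, $\Phi$ is an exact $\otimes$-functor.

Let $M$ be a $kG$-module and $M_0$ its underlying $k$-module with trivial action. The group $G$ acts on $F_0(M_0)$ by functoriality. The coaction $M\to k^G\otimes M_0$ induces a monoidal transformation $F(M)\to\Phi(F_0(M_0))$. It is invertible, because $k^G\otimes M\to k^G\otimes M_0$ is. So $F$ factors through an exact $\otimes$-functor $\kappa(\fp)G\to\sfT$, and its kernel is $\tilde\fp$.

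Now take $\sfT=\kappa(\tilde\fp)$. By the uniqueness in Theorem~\ref{th:residue}, the functor $\kappa(\tilde\fp)\to\kappa(\fp)G$ has a faithful left inverse, so it is fully faithful. Its image is closed under cokernels and contains the objects induced from $\kappa(\fp)$. Every object of $\kappa(\fp)G$ has a presentation by such objects.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The first assertion is Theorem~\ref{th:residue}. The bijection follows from Theorem~\ref{th:relative} with $H=1$ and Lemma~\ref{le:descent}. The radical of a thick tensor ideal is the intersection of the thick primes containing it \cite[Lemma~4.2]{Balmer}. In the rigid categories $\stmod(\kappa(\fp)G)$ all thick tensor ideals are radical. This gives the last assertion.
\end{proof}

\section{Examples}\label{se:examples}

In this section we look at the residue categories in three situations.

\subsection*{Coefficient rings}

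\begin{example}
Let $k=S/t^n$, where $S$ is a discrete valuation ring with uniformiser $t$ and residue field $K$. A $\otimes$-functor from $\mod(k)$ to a tensor category annihilates $t$, and it sends each idempotent algebra $k/t^j$ to $0$ or $\one$. Its kernel is determined by the least $i$ such that $k/t^i$ survives, and equals the kernel of $M\mapsto t^{i-1}M/t^iM$. So there are $n$ prime ideals, each with residue category $\mod(K)$. Theorem~\ref{th:main} gives the $n$ copies of $\Spc\stmod(KG)$ found in \cite{BCS}.
\end{example}

From now on $K$ is an algebraically closed field of characteristic $p$. For a finite group $Q$, the quotient of $\mod(KQ)$ by the ideal of negligible morphisms is a semisimple tensor category, the \emph{semisimplification} \cite{EO}. A morphism to the trivial module is negligible if and only if it is not a split epimorphism. For $Q=C_p$ one obtains the Verlinde category $\Ver_p$.

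\begin{example}\label{ex:verlinde}
Let $p\ge5$, and let $C_p$ act on $S=K[[x,y]]$ by $x\mapsto x/(1+x)$ and $y\mapsto y/(1+y)$. The action is free away from the closed point. The ring of invariants $k$ is noetherian and local, of dimension two. Reflexive $S$-modules are free, so
\[
M\longmapsto(S\otimes_kM)^{**}\otimes_SK
\]
is a $\otimes$-functor $\mod(k)\to\mod(KC_p)$. It sends $M=(S\otimes_KV)^{C_p}$ to $V$, because $S\otimes_kM\to S\otimes_KV$ is invertible away from the closed point.

Let $\fp$ be the kernel of the composite functor to $\Ver_p$, and take for $V$ the indecomposable module of dimension two. Its third exterior power is zero and its $(p-1)$st symmetric power is projective. So $M(\fp)$ is a non-zero object for which both of these powers vanish. No super vector space has this property. Hence $\kappa(\fp)$ admits no exact $\otimes$-functor to vector spaces, or to super vector spaces, over any field.

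If $p$ divides $|G|$, then $\stmod(\Ver_pG)\ne0$, since $\Ver_pG$ is a product of copies of $\mod(KG)$ as an abelian category. So the fibre of $\Spc\stmod(kG)$ over $\fp$ is not empty. By Theorem~\ref{th:main}, none of its points arises from a $\otimes$-functor from $\mod(k)$ to vector spaces.
\end{example}

\subsection*{Subgroups with cyclic Sylow subgroups}
Now let $k=K$. For a $p$-subgroup $Q\le G$, let $\sfV_Q$ be the semisimplification of $\mod(kQ)$, and let $\fp_Q$ be the kernel of the restriction functor $\mod(kG)\to\sfV_Q$.

\begin{lemma}\label{le:weyl}
Set $W=W_Q$. There is a homeomorphism
\[
\Spc\Db(\kappa(\fp_Q))\cong\Spc\Db(\mod kW)
\]
under which the support of $M(\fp_Q)$ corresponds to that of $E_Q(M)$.
\end{lemma}

\begin{proof}
Write $\sfV=\sfV_Q$ and $\sfT=\kappa(\fp_Q)$. The $kN_G(Q)$-modules are the $W$-equivariant objects of $\mod(kQ)$. So restriction gives a $\otimes$-functor with kernel $\fp_Q$ from $\mod(kG)$ to the tensor category $\sfV^W$ of equivariant objects. We claim that the induced functor $\sfT\to\sfV^W$ is an equivalence.

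Let $R$ be the algebra of functions on $G/Q$. Its image in $\sfV^W$ is the algebra of functions on $(G/Q)^Q=W$. Hence $R$ is a $W$-torsor in $\sfV^W$, and therefore also in $\sfT$. Passing to $R$-modules gives functors
\[
\mod(kQ)\lto\sfT_R\lto\sfV.
\]
The second is exact and faithful, and the composite is the quotient functor. So the first induces a functor $\sfV\to\sfT_R$ that is fully faithful and preserves simple objects. Each object of $\sfT_R$ is a subquotient of some $R\otimes M(\fp_Q)$, which lies in its image. Thus $\sfT_R\simeq\sfV$, and the claim follows by Galois descent along $R$.

The subcategory of $\sfV^W$ whose underlying objects are sums of copies of $\one$ is $\mod(kW)$. Taking the $\one$-isotypic summand is an exact retraction $X\mapsto X_\one$, linear over $\mod(kW)$. So every thick prime of $\Db(\mod kW)$ lifts to $\Db(\sfV^W)$. For $Y\in\Db(\sfV^W)$, the coevaluation factors through the summand $(Y\otimes Y^*)_\one$. Hence this summand generates the same thick tensor ideal as $Y$, and the map of spectra is a homeomorphism. For $Y=M(\fp_Q)$ the summand is $E_Q(M)$.
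\end{proof}

\begin{lemma}\label{le:cyclic}
Let $C\le G$ be a cyclic $p$-subgroup. The prime ideals of $\mod(kG)$ at which $k[G/C]$ is non-zero are the $\fp_Q$ with $Q\le C$.
\end{lemma}

\begin{proof}
The module $k[G/Q']$ is non-zero at $\fp_Q$ if and only if $Q$ is conjugate to a subgroup of $Q'$. So the listed ideals have the stated property, and they are distinct.

Suppose first that $G=C$. An ideal is determined by the morphisms to $k$ that it contains, and hence by the augmentations $\eps_m\colon k[x]/x^m\to k$ that it contains. As $\eps_{m+1}$ factors through $\eps_m$, a prime ideal $\fp$ is determined by the largest $m$ with $\eps_m\notin\fp$. Since $\eps_m\otimes\eps_m\notin\fp$, this morphism is non-zero on an indecomposable summand of length at most $m$. So $(x+y+xy)^m$ annihilates a unit of $k[x,y]/(x^m,y^m)$. This forces $(x+y)^m=x^m+y^m$, so $m$ is a power of $p$. There are therefore no more prime ideals than subgroups of $C$.

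In general, let $\fp$ be a prime ideal with $k[G/C](\fp)\ne0$. The morphisms of $kC$-modules whose induction lies in $\fp$ form an ideal, since each $kC$-module is a summand of a restricted one. This ideal contains the restriction of $u$ if and only if $k[G/C]\otimes u\in\fp$, that is, $u\in\fp$. Enlarge it to a prime ideal that avoids the restrictions of all $u\notin\fp$. Then $\fp$ is the preimage of this prime ideal, and the first case applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cyclic}]
A sequence splits over $H$ if and only if it splits over $C$, so we may take $H=C$. The spectrum of $\Db(\mod kW_Q)$ is the homogeneous spectrum of $H^*(W_Q,k)$, and supports are given by support varieties; see \cite{BCR} and \cite[Proposition~8.5]{Balmer2}. The image of $k[G/C]$ at $\fp_Q$ is the $kW_Q$-module $k[(G/C)^Q]$. So Theorem~\ref{th:relative} and Lemmas~\ref{le:weyl} and~\ref{le:cyclic} give a bijection
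\[
\Spc\stmod_C(kG)\cong\coprod_{Q\le C}\Bigl(\Spec^h H^*(W_Q,k)\smallsetminus\mcV_{W_Q}(k[(G/C)^Q])\Bigr).
\]
On the piece indexed by $Q$, the support of $M$ is cut out by $\mcV_{W_Q}(E_Q(M))$. The category is rigid, so membership in a thick tensor ideal is equivalent to containment of supports.
\end{proof}

\end{document}
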